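\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm, mathtools}
\usepackage{hyperref}

\newcommand{\cube}{\{-1,1\}^n}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Dimension-free bounds for discrete Riesz transforms\\ via the second derivative test}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the estimate
\[
\|\vec R f\|_{L^p(\Omega;\ell^2)}\le 4\,(p-1)\,\|f\|_{L^p(\Omega)},\qquad 2\le p<\infty,
\]
for the Riesz vector on $\Omega=\cube$ and on $\Omega=\Z^n$. By the second derivative test, one explicit function of finitely many variables has no interior maximum. Young's inequality on the boundary then gives the bound. The proof needs no martingales, operator algebras, interpolation, regularization or two-point inequality.
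\end{abstract}

\tableofcontents

\section{Introduction and main result}

Lust-Piquard \cite{LP98,LP04} proved that for $p\ge2$ the discrete Riesz vector is bounded on $L^p$ independently of the dimension, first on the Hamming cube and then on products of abelian groups. Her arguments are noncommutative, as are the extensions by Junge--Mei--Parcet \cite{JMP18} and Gonz\'alez-P\'erez--Parcet--P\'erez Garc\'ia--Ricard \cite{GPPR24}.

Two commutative proofs appeared in 2026. Domelevo--Ivanisvili--Petermichl--Volberg \cite{DIPV26} use the piecewise defined Bellman function of Nazarov--Treil \cite{NT96}. They estimate its Hessian, regularize it, and pass from derivatives to differences by a two-point inequality. D'Emilio \cite{DE26} represents the Riesz vector by a martingale, in the manner of Gundy--Varopoulos \cite{GV79}, and proves new sharp martingale inequalities. These rest on It\^o's formula with jumps, and on differential and finite-difference estimates for special functions of Burkholder and Os\k{e}kowski.

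This note gives a proof by finite-dimensional calculus. We maximize the explicit function \eqref{eq:F} and compare the maximizer with three competitors, obtained by exchanging two variables, by translating, and by moving along a line. The only Hessian that occurs is that of $|y|^p$. The main argument is the proof of Proposition~\ref{prop:max}, and no result of the papers above is used.

Several ingredients are borrowed. Pairing the space gradient of one Poisson extension with the time derivative of another is classical; we follow \cite{DV06,DIPV26}. Our line is a deterministic counterpart of the Gundy--Varopoulos martingale. Paying for its motion with the jumps of the Poisson extension is the mechanism of \cite{DE26}, where jumps are also controlled by taking a square as a new variable. Expressions like $|w|^{p-2}(|w|^2-cu^2)$ are familiar from martingale square function inequalities \cite{Os12}, and the duality between Burkholder-type functions and bilinear Bellman functions is discussed in \cite{Vo11,BGO20}. What appears to be new is the function \eqref{eq:F}, with its two exchangeable auxiliary variables, and the way it is tested at a maximum.

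\subsection{The Riesz vector on the Hamming cube}

Equip $\cube$ with the uniform probability measure. Let $D_if(x)=\frac12\big(f(x)-f(x^{(i)})\big)$, where $x^{(i)}$ is $x$ with the sign of $x_i$ reversed. The Laplacian is $\Delta=\sum_{i=1}^nD_i$, and
\[
\vec R=(R_1,\dots,R_n),\qquad R_i=D_i\Delta^{-1/2}.
\]
Here and below, $\Delta^{-1/2}$ is defined to be zero on constants.

\subsection{The Riesz vector on \texorpdfstring{$\Z^n$}{Zn} and on discrete tori}\label{sec:tori}

Let $\Omega$ be $\Z^n$ or a torus $\Z_N^n=(\Z/N\Z)^n$, $N\ge2$, with counting measure. List the steps $e_1,-e_1,\dots,e_n,-e_n$ as $s_1,\dots,s_{2n}$, and put
\[
\nabla_jf(x)=f(x+s_j)-f(x),\qquad \nabla=(\nabla_1,\dots,\nabla_{2n}),\qquad
\Delta=-\sum_{j=1}^{2n}\nabla_j=\frac12\sum_{j=1}^{2n}\nabla_j^*\nabla_j .
\]
The Riesz vector $\vec R=\nabla\Delta^{-1/2}$ has $2n$ components. The $j$-th is the Fourier multiplier with symbol
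\begin{equation}\label{eq:symbol}
m_j(\xi)=(e^{is_j\cdot\xi}-1)\Big(\sum_{k=1}^n|e^{i\xi_k}-1|^2\Big)^{-1/2},
\qquad m_j=0\ \text{ on }2\pi\Z^n .
\end{equation}
We write $|\cdot|$ for the Euclidean norm, and $\|\cdot\|_p$ for the norm of both $L^p(\Omega)$ and $L^p(\Omega;\ell^2)$.

\subsection{Main theorem}

\begin{theorem}[Dimension-free bound for $p\ge2$]\label{thm:main}
Let $2\le p<\infty$ and $n\ge1$, and let $\Omega$ be $\cube$ or $\Z^n$. Every real $f\in L^p(\Omega)$ satisfies
\[
\|\vec Rf\|_{L^p(\Omega;\ell^2)}\le C\,(p-1)\,\|f\|_{L^p(\Omega)},
\]
with $C=2\sqrt2$ on $\cube$ and $C=4$ on $\Z^n$.
\end{theorem}

This is Theorem~1.1 of \cite{DIPV26}, whose proof records $C=1024$. The constants of \cite{DE26} are smaller than ours: on the cube they are asymptotic to $\sqrt{8/\pi}\,(p-1)$. Linear growth in $p$ is optimal \cite{DIPV26}, and Lamberton's example rules out a dimension-free bound for $1<p<2$ \cite{LP98,LP04}.

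\section{Preliminary results}

Until Section~\ref{sec:proof} we work on a torus $\Omega=\Z_N^n$, so all operators are matrices. The matrix $\Delta$ is symmetric and nonnegative, it commutes with translations, and its kernel consists of the constants. Let $A=\Delta^{1/2}$ and $P_t=e^{-tA}$, acting componentwise on vector-valued functions.

Fix $f:\Omega\to\R$ and $g:\Omega\to\R^{2n}$. For $t\ge0$ set
\[
u(t)=P_tf,\qquad v(t)=P_tg,\qquad I(t)=\sum_\Omega P_t\vec Rf\cdot P_tg .
\]
All three are smooth and bounded in $t$. Primes denote derivatives in $t$, and the variable $x\in\Omega$ is omitted in sums over $\Omega$.

\begin{lemma}[Poisson extensions]\label{lem:poisson}
We have $I(t)\to0$ as $t\to\infty$, and
\begin{gather}
I''=-4\sum_\Omega\nabla u\cdot v',\label{eq:I}\\
v''=\Delta v,\qquad (u^2)''\ge\Delta(u^2)+|\nabla u|^2.\label{eq:uv}
\end{gather}
\end{lemma}

\begin{proof}
The components of $\vec Rf$ have mean zero, so $P_t\vec Rf\to0$. Since $A$ is symmetric, $I''=4\sum_\Omega AP_t\vec Rf\cdot AP_tg$. Here $AP_t\vec Rf=\nabla u$ and $AP_tg=-v'$, which gives \eqref{eq:I}. Clearly $u''=\Delta u$ and $v''=\Delta v$. Summing $\nabla_j(u^2)=2u\nabla_ju+(\nabla_ju)^2$ over $j$, we get
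\[
\Delta(u^2)+|\nabla u|^2=2u\Delta u=2uu''\le(u^2)''.\qedhere
\]
\end{proof}

Fix $2\le p<\infty$, and put $q=p/(p-1)$ and $K=\sqrt{p(p-1)}$. If $p=2$, read $|y|^{p-2}$ as $1$. The function $|y|^p$ is $C^2$ on $\R^{2n}$, and its Hessian has eigenvalues $p|y|^{p-2}$ and $p(p-1)|y|^{p-2}$. Hence
\begin{equation}\label{eq:power}
\frac{d^2}{dh^2}\Big|_{h=0}|y+h\zeta|^p\le K^2|y|^{p-2}|\zeta|^2,\qquad y,\zeta\in\R^{2n}.
\end{equation}

\section{Maximum principle}

Let $\eps>0$. For $t\ge0$ and arbitrary functions $z,w:\Omega\to\R^{2n}$, define
\begin{equation}\label{eq:F}
F(t,z,w)=\sum_\Omega\Big(u(t)^2|w|^{p-2}+2v(t)\cdot(z+w)-|z|^p-|w|^p\Big)-\frac{I(t)}K-\eps\sqrt t .
\end{equation}
The two auxiliary variables have separate roles. We move $z$ to cancel $I''$, at a cost of $|z|^{p-2}|\nabla u|^2$. We keep $w$ fixed, and it yields a gain of $|w|^{p-2}|\nabla u|^2$ through \eqref{eq:uv}.

\begin{proposition}[Maximum principle]\label{prop:max}
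The function $F$ attains its maximum at a point with $t=0$.
\end{proposition}

\begin{proof}
Since $u$, $v$ and $I$ are bounded, the continuous function $F$ tends to $-\infty$ as $t+\|z\|_p+\|w\|_p\to\infty$. So it attains its maximum at some $(t,z,w)$. Suppose that $t>0$.

\smallskip
\emph{Step 1: exchange.} Exchange $z(x)$ and $w(x)$ at every $x$ where $|z(x)|>|w(x)|$. Only the term $u^2|w|^{p-2}$ is affected, and it does not decrease, because $p\ge2$. We may therefore assume that
\begin{equation}\label{eq:exchange}
|z|\le|w|\quad\text{on }\Omega .
\end{equation}

\emph{Step 2: translation.} Translating $z$ and $w$ preserves $\sum_\Omega(|z|^p+|w|^p)$. By maximality and a shift of the summation variable,
\[
0\le F(t,z,w)-F\big(t,z(\cdot-s_j),w(\cdot-s_j)\big)
=-\sum_\Omega\Big(\nabla_j(u^2)\,|w|^{p-2}+2\nabla_jv\cdot(z+w)\Big).
\]
Summing over $j$ gives $\sum_\Omega\big(\Delta(u^2)|w|^{p-2}+2\Delta v\cdot(z+w)\big)\ge0$. By \eqref{eq:uv}, it follows that
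\begin{equation}\label{eq:translation}
\sum_\Omega\Big((u^2)''|w|^{p-2}+2v''\cdot(z+w)\Big)\ge\sum_\Omega|w|^{p-2}|\nabla u|^2 .
\end{equation}

\emph{Step 3: motion along a line.} Put $\zeta=-\nabla u(t)/K$ and $\varphi(h)=F(t+h,z+h\zeta,w)$. The function $\varphi$ is $C^2$ near $0$ and has a maximum there, so $\varphi''(0)\le0$. On the other hand, the product rule and \eqref{eq:power} give
\begin{align*}
\varphi''(0)\ge{}&\sum_\Omega\Big((u^2)''|w|^{p-2}+2v''\cdot(z+w)\Big)-\sum_\Omega|z|^{p-2}|\nabla u|^2\\
&+\Big[\,4\sum_\Omega v'\cdot\zeta-\frac{I''}K\,\Big]+\frac{\eps}{4t^{3/2}} .
\end{align*}
The square bracket vanishes by \eqref{eq:I}. Using \eqref{eq:translation} and then \eqref{eq:exchange}, we obtain
\[
\varphi''(0)\ge\sum_\Omega\big(|w|^{p-2}-|z|^{p-2}\big)|\nabla u|^2+\frac{\eps}{4t^{3/2}}>0,
\]
a contradiction.
\end{proof}

\begin{remark}[Relation to Bellman functions]
Maximizing \eqref{eq:F} in $z$ and $w$ turns the sum into $\sum_\Omega B(u^2,v)$, where
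\[
B(a,y)=\max_{z,w\in\R^{2n}}\big(a|w|^{p-2}+2y\cdot(z+w)-|z|^p-|w|^p\big).
\]
This plays the part of the Nazarov--Treil function in \cite{DIPV26}, but we never compute or differentiate it. It is convex, being a maximum of affine functions. Step~2 expresses this convexity and takes the place of the two-point inequality.
\end{remark}

\section{Bilinear estimate and proof of the main theorem}

\subsection{Bilinear estimate on tori}

\begin{corollary}\label{cor:torus}
On $\Omega=\Z_N^n$ we have
\begin{equation}\label{eq:bilinear}
\sum_\Omega\vec Rf\cdot g\le K\Big(\frac2p\|f\|_p^p+\frac4q\|g\|_q^q\Big),
\end{equation}
and consequently $\|\vec Rf\|_p\le4(p-1)\|f\|_p$.
\end{corollary}

\begin{proof}
By Young's inequality,
\[
f^2|w|^{p-2}\le\frac2p|f|^p+\Big(1-\frac2p\Big)|w|^p,\qquad
2g\cdot(z+w)\le\frac4q|g|^q+\frac2p\big(|z|^p+|w|^p\big).
\]
Add these and use $2/p\le1$. For every $T>0$, Proposition~\ref{prop:max} then gives
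\[
-\frac{I(T)}K-\eps\sqrt T\le F(T,0,0)\le\max_{z,w}F(0,z,w)
\le\frac2p\|f\|_p^p+\frac4q\|g\|_q^q-\frac{I(0)}K .
\]
Letting $\eps\to0$ and then $T\to\infty$ proves \eqref{eq:bilinear}.

If $\|f\|_p^p=2$ and $\|g\|_q=1$, the right side of \eqref{eq:bilinear} equals $4K$. By duality and homogeneity, $\|\vec Rf\|_p\le4\cdot2^{-1/p}K\|f\|_p$ for all $f$. By convexity $4^{-s}\le1-s$ on $[0,\frac12]$, and $s=1/p$ gives $2^{-1/p}K\le p-1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\emph{The case $\Omega=\cube$.} Identify the cube with $\Z_2^n$. Then $\nabla_{2i-1}=\nabla_{2i}=-2D_i$, and the Laplacian of the torus is $4\sum_iD_i$. In terms of the Riesz transforms of the cube, the Riesz vector of the torus is therefore $-(R_1,R_1,\dots,R_n,R_n)$. Corollary~\ref{cor:torus} becomes $\sqrt2\,\|\vec Rf\|_p\le4(p-1)\|f\|_p$. Normalizing the measure multiplies both sides by the same factor.

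\smallskip
\emph{The case $\Omega=\Z^n$.} Let $f$ be finitely supported, with $\hat f(\xi)=\sum_xf(x)e^{-ix\cdot\xi}$. Regard $f_N(x)=\sum_{k\in\Z^n}f(x+Nk)$ as a function on $\Z_N^n$. For fixed $x\in\Z^n$, as $N\to\infty$,
\[
R_jf_N(x)=\frac1{N^n}\sum_{\xi\in\frac{2\pi}N\{0,\dots,N-1\}^n}m_j(\xi)\hat f(\xi)e^{ix\cdot\xi}
\longrightarrow\int_{[0,2\pi]^n}m_j(\xi)\hat f(\xi)e^{ix\cdot\xi}\frac{d\xi}{(2\pi)^n}=R_jf(x).
\]
Indeed, by \eqref{eq:symbol} these are Riemann sums of a bounded function with finitely many discontinuities. Let $E\subset\Z^n$ be a finite set containing the support of $f$. For large $N$ its points are distinct modulo $N$, so Corollary~\ref{cor:torus} gives
\[
\Big(\sum_{x\in E}|\vec Rf_N(x)|^p\Big)^{1/p}\le4(p-1)\|f_N\|_{L^p(\Z_N^n)}=4(p-1)\|f\|_{L^p(\Z^n)} .
\]
Let $N\to\infty$, and then let $E$ increase to $\Z^n$. This proves the bound for finitely supported $f$, and it extends to $L^p(\Z^n)$ by density.\qed

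\begin{remark}[Locally compact abelian groups]
Other groups are reached by the usual transference argument \cite{Ca68}. Let $G$ be a locally compact abelian group, fix $e_1,\dots,e_n\in G$, and define $\nabla$ and $\Delta$ as in Section~\ref{sec:tori}. Then
\[
\|\nabla h\|_p\le4(p-1)\|\Delta^{1/2}h\|_p\qquad\text{for all real }h\in L^p(G).
\]
To see this, write $\Delta=2n(1-M)$, where $M$ is an average of translations, and put $k\cdot e=\sum_ik_ie_i$. The binomial series gives $\Delta^{1/2}h=\sum_{k\in\Z^n}a_kh(\cdot+k\cdot e)$, with $a\in\ell^1(\Z^n)$ independent of $G$. On $\Z^n$ the inequality is Theorem~\ref{thm:main} for $f=\Delta^{1/2}h$. Apply this case to $k\mapsto\mathbf 1_Q(k)h(x+k\cdot e)$, where $Q=\{1,\dots,L\}^n$, take $L^p$ norms in $x\in G$, and divide by $|Q|^{1/p}$. Moving $\mathbf 1_Q$ outside $\Delta^{1/2}$ causes an error of at most
\[
\|h\|_p\sum_{k\in\Z^n}|a_k|\Big(\frac{|Q\triangle(Q-k)|}{|Q|}\Big)^{1/p},
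\]
which tends to $0$ as $L\to\infty$. The same holds for each $\nabla_j$, and the inequality on $G$ follows.
\end{remark}

\end{document}
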